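\documentclass[notitlepage,aps,prd,10pt,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Octet Baryons in Large Magnetic Fields at Fourth Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energies of the octet baryons in a uniform magnetic field are determined to fourth order in heavy baryon chiral perturbation theory with explicit decuplet fields, one order beyond existing results. The dependence on $eB/m_\phi^2$ and $eB/\Delta^2$ is kept exactly, and the baryon may occupy any low-lying Landau level. The energy is the sum of the Dirac--Pauli spectrum, the polarizability shift, and a remainder that begins at the third power of the field. We obtain this remainder in full, including recoil, the magnetic moments of intermediate baryons, loop corrections to decuplet-octet mixing, and tadpoles. It is independent of the Landau level and contains no fourth-order low-energy constant. For the pion-nucleon theory the energies are given in closed form. Their weak-field expansion reproduces the known fourth-order magnetic polarizabilities, including the finite terms.
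\end{abstract}

\maketitle

\section{Introduction}

A uniform magnetic field is one of the simplest probes of hadron structure. A weak field measures a few numbers, chiefly the magnetic moment and the polarizability. Once $eB\sim m_\pi^2$, the charged meson cloud is reorganized into Landau levels, and the energy is no longer well represented by a polynomial in the field. This regime is hard to avoid in lattice QCD, where flux quantization on a torus with $m_\pi L\approx4$ forces $eB\gtrsim m_\pi^2$. Baryon energies have been computed on the lattice both to extract moments and polarizabilities~\cite{Chang,Parreno,Kabelitz} and to study strong fields in their own right~\cite{Endrodi}.

Chiral perturbation theory ($\chi$PT) describes this regime if $eB$ is counted like a squared meson mass. Tiburzi obtained the nucleon energy at third order in this counting~\cite{Tib08}, and later the finite-volume corrections for the neutron~\cite{Tib14}. Deshmukh and Tiburzi extended the third-order result to the whole octet and resummed the tree-level mixing with the decuplet~\cite{DT}. To our knowledge, these remain the most complete baryon results that hold to all orders in $eB/m_\pi^2$. Covariant self-energies in a background field were used in Ref.~\cite{Ledwig} to examine when a linear energy shift is adequate, and recent work in the large-field counting treats the meson octet~\cite{Adhikari}. Fourth-order results are known for the first Taylor coefficients in the field, namely the masses~\cite{Borasoy,BL}, magnetic moments~\cite{MS,KM}, and polarizabilities~\cite{BKMS}.

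At third order, the baryon inside a loop is static and does not feel the field. Its Landau levels and magnetic moment first enter at fourth order. So do the loop corrections to the decuplet-octet transition, which Ref.~\cite{DT} identified as a necessary refinement. For some quantities, moreover, fourth order is the leading one. The third-order pion loops give no spin-averaged proton-neutron difference, and the third-order pion-nucleon loop gives no spin-averaged shift in the chiral limit.

In this work, we carry out the complete fourth-order calculation for all octet baryons, including the coupled $\Sigma^0$--$\Lambda$ system. The result is Eq.~(\ref{eq:main}). We adopt the power counting of Refs.~\cite{Tib08,DT}, along with their use of proper time and of subtractions at zero field. The additional ingredient is a decomposition of each loop according to the angular momentum carried by the meson. Recoil then reduces to a commutator of covariant momenta, and no sum over baryon Landau levels is needed.

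The presentation is organized as follows. In Sec.~\ref{s:chpt}, we collect the meson and baryon ingredients. The tree-level and loop contributions are derived and assembled in Sec.~\ref{s:energy}. In Sec.~\ref{s:use}, we discuss decuplet mixing, the nucleon energies, and the chiral limit. A summary is given in Sec.~\ref{s:sum}. Appendix~\ref{s:A} compares the weak-field expansion with published results, and Appendix~\ref{s:B} contains the flavor algebra.

\section{Chiral Perturbation Theory in Large Magnetic Fields}
\label{s:chpt}

We work in infinite volume and in the isospin limit. The field is classical and points along $x_3$, with $eB>0$. The counting is
\begin{equation}
k\sim m_\phi\sim\Delta\sim\sqrt{eB}\sim\epsilon M,\qquad M\sim4\pi f ,
\label{eq:count}
\end{equation}
where $k$ is a meson momentum or a residual baryon momentum, $\Delta$ is the decuplet-octet splitting, $M$ is the nucleon mass, and $f\approx130$~MeV. Splittings within a baryon multiplet are $\cO(\epsilon^2)$.

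\subsection{Meson Sector}

With $\xi=\exp(i\phi/f)$, the leading Lagrangian density is $\frac18f^2\,\Tr(u_\mu u^\mu+\chi_+)$. The building blocks needed below are
\begin{align}
u_\mu&=i(\xi^\dagger D_\mu\xi-\xi D_\mu\xi^\dagger)=-\frac2fD_\mu\phi+\cdots,\notag\\
\chi_+&=\xi^\dagger\chi\xi^\dagger+\xi\chi\xi=2\chi-\frac1{f^2}\{\phi,\{\phi,\chi\}\}+\cdots,\label{eq:blocks}\\
\cQ_+&=\tfrac12(\xi^\dagger\cQ\xi+\xi\cQ\xi^\dagger)=\cQ-\frac1{2f^2}[\phi,[\phi,\cQ]]+\cdots,\notag
\end{align}
where $\chi=\mathrm{diag}(m_\pi^2,m_\pi^2,2m_K^2-m_\pi^2)$ and $\cQ=\mathrm{diag}(\frac23,-\frac13,-\frac13)$. A sum over $\phi$ always runs over $\pi^+,\pi^-,K^+,K^-$. Each of these has mass $m$ and charge $q$, and its emission is accompanied by the flavor matrix $\ell=E_{21},E_{12},E_{31},E_{13}$, respectively. Here $E_{ij}$ is a matrix unit.

The covariant momentum of a single meson obeys $[k_1,k_2]=iqeB$, and its energy is $\omega=\sqrt{k^2+m^2}$, with $k^2=k_\perp^2+k_3^2$. For an operator $O$ built from the $k_i$, we write $\av O=\langle\bm x|O|\bm x\rangle$. Magnetic translation invariance makes this independent of $\bm x$. It equals the trace per unit volume, and is therefore cyclic. The sum over the levels $k_\perp^2=(2n+1)eB$ gives Schwinger's heat kernel~\cite{Schwinger},
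\begin{equation}
\av{e^{-sk^2}}=\frac{h(eBs)}{(4\pi s)^{3/2}},\qquad
\av{k_3^2e^{-sk^2}}=\frac1{2s}\av{e^{-sk^2}},\qquad h(y)=\frac y{\sinh y}.
\label{eq:heat}
\end{equation}
Divergences are regulated by continuing the number of dimensions along the field.

Define $k_\nu=(k_1+i\nu k_2)/\sqrt2$ for $\nu=\pm1$, and let $\nu=0$ label $k_3$. The operators with $\nu=\pm1$ change the Landau level by one unit. The commutator and cyclicity then give, for any function $g$,
\begin{equation}
\av{k_\nu^\dagger\,g(k^2)\,k_{\nu'}}=\delta_{\nu\nu'}\av{w_\nu\,g(k^2)},\qquad
w_{\pm1}=\tfrac12(k_\perp^2\pm qeB),\qquad w_0=k_3^2,
\label{eq:w}
\end{equation}
as well as
\begin{equation}
k_\nu\,k^2=(k^2+2\nu qeB)\,k_\nu .
\label{eq:comm}
\end{equation}
Averages with an odd number of momenta vanish by parity.

\subsection{Baryon Sector}

We use heavy baryon fields~\cite{JM,HHK} in the rest frame, $v^\mu=(1,\bm0)$, collected as $\Psi=(N,T)$. Octet states are traceless $3\times3$ matrices $N$, normalized by $\Tr N^\dagger N=1$. Decuplet flavor states are cubic polynomials in variables $t_1,t_2,t_3$. Distinct monomials are orthogonal, and those of the types $t_1^3$, $t_1^2t_2$, $t_1t_2t_3$ have squared norms $1$, $\frac13$, $\frac16$. For a flavor matrix $\lambda$, define
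\begin{equation}
a(\lambda)N=D\{\lambda,N\}+F[\lambda,N],\qquad
\gamma(\lambda)N=\epsilon_{imn}\lambda_{jm}N_{kn}\,t_it_jt_k,\qquad
T(\lambda)=\lambda_{jm}\,t_j\frac\partial{\partial t_m}.
\label{eq:maps}
\end{equation}
Traces are discarded from octet states throughout. The maps $a_\mu$ and $a_b$ are obtained from $a$ by replacing $(D,F)$ with $(\mu_D,\mu_F)$ and $(b_D,b_F)$. The transition spin matrices obey $S_iS_j^\dagger=\delta_{ij}-\frac13\sigma_i\sigma_j$, and $\tilde\sigma_i$ denotes twice the spin-$\frac32$ matrices. The axial coupling and the magnetic moment are the block matrices
\begin{equation}
X_i(\lambda)=\begin{pmatrix}\sigma_i\,a(\lambda)&\cC S_i\,\gamma(\lambda^\dagger)^\dagger\\[2pt]
\cC S_i^\dagger\,\gamma(\lambda)&\frac19\cH\,\tilde\sigma_i\,T(\lambda)\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}\sigma_3\,\mu&\mu_*S_3\,\gamma_Q^\dagger\\[2pt]
\mu_*S_3^\dagger\,\gamma_Q&\frac13\mu_C\,\tilde\sigma_3\,Q\end{pmatrix}.
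\label{eq:XM}
\end{equation}
Here $Q$ is the baryon charge, $\mu=a_\mu(\cQ)$, $\gamma_Q=\gamma(\cQ)$, and $\mu_*=\sqrt{3/2}\,\mu_U$, with $\mu_U$ normalized as in Ref.~\cite{DT}. The constant $\mu_C$ is the moment of the $\Delta^+$ with spin projection $\frac32$. Our signs are such that the quark model has $(D,F,\cC,\cH)\propto(\mu_D,\mu_F,\mu_*,3\mu_C)\propto(1,\frac23,2,3)$.

Through second order, the relevant Lagrangian density is
\begin{align}
\mathcal L&=\Psi^\dagger\Big[i\mathcal D_0-\Delta P_{10}-W+\frac12X_i(u_i)+\frac1{4M}\{\Pi_i,X_i(u_0)\}\Big]\Psi+N^\dagger YN,\label{eq:L}\\
W&=\delta M+\frac{\Pi^2}{2M}-\frac{eB}{2M}\mathcal M .\label{eq:W}
\end{align}
The operator $P_{10}$ projects on the decuplet, $\mathcal D_0$ is the chirally covariant time derivative, $\Pi_i$ is the covariant baryon momentum, and $\delta M$ contains the mass shifts from the quark masses. The $1/M$ vertex is fixed by boost invariance~\cite{LM,LL}. It replaces $\nabla\phi$ by its value $\nabla\phi+\bm V\dot\phi$ in the frame of a baryon with velocity $\bm V$.

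The two-meson vertices are the terms quadratic in $\phi$ of~\cite{Borasoy,MS}
\begin{equation}
Y=b_0\Tr\chi_++a_b(\chi_+)+\frac{eB}{2M}\sigma_3\,a_\mu(\cQ_+)
+\sum_{n=1}^4(b_ng^{\mu\nu}+b_n'v^\mu v^\nu)\,O_n(u_\mu,u_\nu)
+\frac i2\sum_{n=2}^4d_n\,\epsilon_{ijk}\sigma_k\,O_n(u_i,u_j),
\label{eq:Y}
\end{equation}
written in the basis
\begin{equation}
O_1(x,y)N=\Tr(xy)N,\qquad O_2(x,y)N=xyN,\qquad O_3(x,y)N=Nxy,\qquad O_4(x,y)N=x\,\Tr(yN).
\end{equation}
Fixed $1/M$ pieces are included in $b_n'$ and $d_n$.

Parity allows one further type of second-order vertex with a single meson, in which a spin vector is contracted with $D_0u_i$. The structure $D_iu_0$ is equivalent to it in the absence of an electric field. Time reversal forbids this vertex between octet states. Between octet and decuplet it is redundant~\cite{LL}, as we verify below.

\section{Determination of Octet Baryon Energies at Fourth Order}
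\label{s:energy}

The octet splittings, Landau energies, and Zeeman energies are all $\cO(\epsilon^2)$, so we use quasi-degenerate perturbation theory. Let $H_0$ be $\Delta P_{10}$ plus the Hamiltonian of free mesons in the field. Let $P$ project on octet states with no mesons, and put $G=-(1-P)/H_0=\cO(\epsilon^{-1})$. For a perturbation $U$, the Hermitian effective Hamiltonian is~\cite{SW}
\begin{equation}
H=PUP+PUGUP+PUGUGUP-\tfrac12\{PUG^2UP,\,PUP\}+\cdots .
\label{eq:SW}
\end{equation}
The time-derivative vertices of Eq.~(\ref{eq:L}) are needed only to first order, where the interaction Hamiltonian is minus the interaction Lagrangian.

Each meson field counts as $\epsilon$. Thus $W$ and the leading one-meson vertex $V$ are $\cO(\epsilon^2)$, the $1/M$ vertex $V'$ is $\cO(\epsilon^3)$, and $Y$ is $\cO(\epsilon^4)$. Apart from local operators, the terms through $\cO(\epsilon^4)$ are
\begin{align}
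\cO(\epsilon^3):&\quad WGW,\quad VGV,\notag\\
\cO(\epsilon^4):&\quad WGWGW,\quad VGV'+\text{h.c.},\quad VGWGV,\quad WGVGV+\text{h.c.},\quad-\av Y,
\label{eq:list}
\end{align}
together with the anticommutator in Eq.~(\ref{eq:SW}).

Nothing else contributes. The Weinberg--Tomozawa vertex is $\cO(\epsilon^3)$ and has zero expectation value in the meson vacuum, so it first enters at $\cO(\epsilon^5)$. Two-loop graphs, meson self-energy insertions, decuplet self-energy insertions in the pole graph, and terms of fourth order in $U$ also start at $\cO(\epsilon^5)$. The same holds for two-meson vertices that connect octet and decuplet. Third-order corrections to $W$ enter $WGW$ only through terms quadratic in $B$, because parity forbids a transition operator linear in both $B$ and $\Pi$.

We set the longitudinal baryon momentum to zero. The spin label $\sigma=\pm1$, which is the eigenvalue of $\sigma_3$, is then conserved, and $H$ is a matrix in octet flavor space. It is diagonal except for the $\Sigma^0$--$\Lambda$ entry.

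\subsection{Tree-Level Contributions}

Let $[X]_>$ denote $X$ minus its Taylor polynomial of degree two in $eB$, with $\Pi$ held fixed. The removed part of $H$ contains all local operators through $\cO(\epsilon^4)$, the quadratic pole term $WGW$, and all ultraviolet divergences. It also contains every neutral-meson loop, since these are at most linear in $B$ at this order.

The removed part is the weak-field Hamiltonian of a stable spin-$\frac12$ particle. In a uniform magnetic field and through $\cO(1/M^3)$, Lorentz invariance fixes that Hamiltonian in terms of the mass, charge, magnetic moment, and polarizability~\cite{Manohar,Hill}. To this accuracy it equals $H_{\rm DP}-2\pi\beta B^2$, where
\begin{equation}
H_{\rm DP}=\sqrt{\hat M^2+\Pi_\perp^2-Q\sigma eB}-\frac{\sigma eB}2\Big(\frac\mu M-\frac Q{\hat M}\Big)
\label{eq:DP}
\end{equation}
is the spectrum of the Dirac--Pauli equation~\cite{TY}. For a charged baryon $\Pi_\perp^2=(2n_L+1)eB$, while for a neutral baryon $\Pi_\perp$ is the transverse momentum. In this polynomial part, $\hat M$, $\mu$, and $\beta$ are the physical mass, moment, and polarizability matrices. As in Ref.~\cite{DT}, $\beta$ excludes the $\Sigma^0$--$\Lambda$ pole, which arises on diagonalizing $H$. Whether one uses physical or $SU(3)$-symmetric moments in the fourth-order terms below matters only at $\cO(\epsilon^5)$.

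One tree-level term survives the subtraction. In $WGWGW$ and its anticommutator, the kinetic energies cancel and the mass shifts contribute only to $\beta$. Using $S_3S_3^\dagger=\frac23$, the Zeeman terms leave
\begin{equation}
H_{\rm pole}=-\sigma\Big(\frac{eB}{2M}\Big)^3\frac{\mu_U^2}{\Delta^2}
\Big[\frac{\mu_C}3Q\,\alpha-\frac12\{\mu,\alpha\}\Big],\qquad\alpha=\gamma_Q^\dagger\gamma_Q .
\label{eq:pole}
\end{equation}
The entries of $\alpha$ are $\frac13$ for $p,n,\Sigma^+,\Xi^0$, zero for $\Sigma^-,\Xi^-$, and $(\frac1{12},\frac14,-\frac1{4\sqrt3})$ for $(\Sigma^0,\Lambda,\Sigma^0\Lambda)$. They agree with the coefficients $\alpha_T$ of Ref.~\cite{DT}.

\subsection{Meson-Loop Contributions}

All loops will be expressed through
\begin{equation}
\{J_n,\,K_n,\,L_n\}=\av{\frac{\{1,\,k^2,\,k_3^2\}}{2\omega\,(\omega+\delta)^n}},\qquad n=0,1,2,
\label{eq:JKL}
\end{equation}
where $\delta$ is the splitting of the intermediate baryon. We write $[\,\cdots]_\delta$ to display its value.

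Emission of a meson at the baryon position $\bm X$ turns the wave function $\psi(\bm X)$ into
\begin{equation}
\frac{-i}f\,X_j(\ell)\,\psi(\bm X)\,\langle\bm y|(2\omega)^{-1/2}k_j|\bm X\rangle ,
\label{eq:emit}
\end{equation}
with $\bm y$ the meson position. Absorption is the adjoint process. In the decomposition $X_jk_j=\sum_\nu X_{-\nu}k_\nu$, the operator $X_{-\nu}$ lowers the baryon spin by $\nu$. Define
\begin{equation}
r=\sigma\nu,\qquad\eta=q\sigma eB,
\end{equation}
so that $w_\nu=\frac12(k_\perp^2+r\eta)$ for $r=\pm1$. By Eq.~(\ref{eq:w}), each spin structure contributes a sum $\sum_rp_rw_\nu$, with the weights $p_r$ of Table~\ref{tab:spin}.

\begin{table}
\caption{Spin weights. The index $j$ belongs to the emission vertex and $i$ to the absorption vertex. The first two rows are squared Clebsch--Gordan coefficients, and the next two multiply them by twice the intermediate spin projection. Rows five and six follow from $S_iS_j^\dagger=\delta_{ij}-\frac13\sigma_i\sigma_j$. For $\sigma=1$, the last row is $\sqrt{2/3}$ times $(\frac1{\sqrt3},\sqrt{2/3},1)$ times $(2\sqrt2,1,-\sqrt6)$, taken componentwise. These factors are the matrix elements of $S_3$, $S^\dagger$, and $\tilde\sigma$.}
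\label{tab:spin}
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
Structure&$(p_{+1},p_0,p_{-1})$&$\sum_rp_rw_\nu$\\\hline
$\sigma_i\sigma_j$&$(2,1,0)$&$k^2+\eta$\\
$S_iS_j^\dagger$&$(\frac13,\frac23,1)$&$\frac13(2k^2-\eta)$\\
$\sigma_i\sigma_3\sigma_j$&$\sigma(-2,1,0)$&$\sigma(2k_3^2-k^2-\eta)$\\
$S_i\tilde\sigma_3S_j^\dagger$&$\sigma(-\frac13,\frac23,3)$&$\frac\sigma3(4k^2-2k_3^2-5\eta)$\\
$S_iS_3^\dagger\sigma_j$&$\sigma(\frac23,\frac23,0)$&$\frac\sigma3(k^2+k_3^2+\eta)$\\
$S_3S_i^\dagger\sigma_j$&$\sigma(-\frac23,\frac23,0)$&$\frac\sigma3(3k_3^2-k^2-\eta)$\\
$S_3\tilde\sigma_iS_j^\dagger$&$\sigma(\frac43,\frac23,-2)$&$\frac\sigma3(3k_3^2-k^2+5\eta)$\\\hline
\end{tabular}
\end{table}

For each meson, abbreviate $a=a(\ell)$ and $\gamma=\gamma(\ell)$, and let $\mathrm{He}\,Z=\frac12(Z+Z^\dagger)$. Six flavor matrices occur:
\begin{align}
\cA_8&=a^\dagger a,&\cA_{10}&=\cC^2\gamma^\dagger\gamma,&\cN_1&=a^\dagger\mu\,a,\notag\\
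\cN_2&=\mathrm{He}\,\big[\gamma^\dagger\gamma_Q\,a\big],&
\cN_3&=\mathrm{He}\,\big[\gamma_Q^\dagger\,\gamma(\ell^\dagger)\,a\big],&
\cN_4&=\mathrm{He}\,\big[\gamma_Q^\dagger\,T(\ell^\dagger)\,\gamma\big].
\label{eq:flav}
\end{align}
They are listed in Table~\ref{tab:flav} and derived in Appendix~\ref{s:B}.

\begin{table}
\caption{Flavor matrices for pion loops, with $g_\pm=D\pm F$ and $n_\pm=2F^2\mu_{\Sigma^0}+\frac23D^2\mu_\Lambda\mp\frac4{\sqrt3}DF\mu_{\Sigma^0\Lambda}$. Omitted entries vanish. Each matrix $Z$ for $K^\pm$ is $\mathcal RZ\mathcal R$, with $Z$ taken from $\pi^\pm$. The reflection $\mathcal R$ exchanges $p\leftrightarrow\Sigma^+$, $n\leftrightarrow\Xi^0$, $\Sigma^-\leftrightarrow\Xi^-$, and sends $\Sigma^0\to\frac12\Sigma^0+\frac{\sqrt3}2\Lambda$ and $\Lambda\to\frac{\sqrt3}2\Sigma^0-\frac12\Lambda$.}
\label{tab:flav}
\def\arraystretch{1.5}
\begin{tabular}{|c|c||c|c|c|c|c|c|}
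\hline
$\phi$&Entry&$\cA_8$&$\cA_{10}/\cC^2$&$\cN_1$&$\cN_2$&$\cN_3$&$\cN_4$\\\hline\hline
$\pi^+$&$p$&$g_+^2$&$\frac13$&$g_+^2\mu_n$&$\frac13g_+$&$-\frac13g_+$&$\frac23$\\
&$n$&$0$&$1$&$0$&$0$&$0$&$1$\\
&$\Sigma^+$&$2F^2+\frac23D^2$&$\frac16$&$n_+$&$\frac16g_+$&$-\frac13g_-$&$\frac13$\\
&$\Xi^0$&$g_-^2$&$\frac13$&$g_-^2\mu_{\Xi^-}$&$0$&$-\frac13g_-$&$\frac13$\\
&$\Sigma^0$&$2F^2$&$\frac16$&$\cA_8\mu_{\Sigma^-}$&$0$&$\frac16F$&$\frac16$\\
&$\Lambda$&$\frac23D^2$&$\frac12$&$\cA_8\mu_{\Sigma^-}$&$0$&$-\frac16D$&$\frac12$\\
&$\Sigma^0\Lambda$&$\frac2{\sqrt3}DF$&$-\frac1{2\sqrt3}$&$\cA_8\mu_{\Sigma^-}$&$0$&$\frac{D-3F}{12\sqrt3}$&$-\frac1{2\sqrt3}$\\\hline\hline
$\pi^-$&$p$&$0$&$1$&$0$&$0$&$0$&$-1$\\
&$n$&$g_+^2$&$\frac13$&$g_+^2\mu_p$&$-\frac13g_+$&$\frac13g_+$&$-\frac23$\\
&$\Sigma^-$&$2F^2+\frac23D^2$&$\frac16$&$n_-$&$-\frac16g_-$&$0$&$0$\\
&$\Xi^-$&$g_-^2$&$\frac13$&$g_-^2\mu_{\Xi^0}$&$-\frac13g_-$&$0$&$0$\\
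&$\Sigma^0$&$2F^2$&$\frac16$&$\cA_8\mu_{\Sigma^+}$&$\frac13F$&$\frac16F$&$\frac16$\\
&$\Lambda$&$\frac23D^2$&$\frac12$&$\cA_8\mu_{\Sigma^+}$&$-\frac13D$&$\frac16D$&$-\frac12$\\
&$\Sigma^0\Lambda$&$-\frac2{\sqrt3}DF$&$\frac1{2\sqrt3}$&$\cA_8\mu_{\Sigma^+}$&$\frac{3F-D}{6\sqrt3}$&$-\frac{D+3F}{12\sqrt3}$&$0$\\\hline
\end{tabular}
\end{table}

\subsubsection*{Static Loops and Mass Insertions}

The first two rows of Table~\ref{tab:spin} have the form $s_2k^2+s_1\eta$. The coefficients are $(s_1,s_2)=(1,1)$ for the octet and $(-\frac13,\frac23)$ for the decuplet. The term $VGV$ gives
\begin{equation}
(H_{\rm st})_{N'N}=-\frac1{f^2}\sum_\phi\sum_Rg_{RN'}\,g_{RN}\,\big[s_2K_1+s_1\eta J_1\big]_{\delta_R},\qquad
\delta_R=M_R-\tfrac12(M_N+M_{N'}).
\label{eq:st}
\end{equation}
The sum runs over intermediate baryons $R$, and $g_{RN}$ is a matrix element of $a$ or of $\cC\gamma$. We have included the insertions of $\delta M$ in $\delta_R$. Expanding Eq.~(\ref{eq:st}) to first order in $\delta M$ reproduces $VG\,\delta M\,GV$ and its anticommutator.

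The diagonal entries are the third-order loops of Ref.~\cite{DT}. The average external mass makes the $\Sigma^0$--$\Lambda$ block symmetric, a property that was imposed by hand there. In the remaining terms, it suffices to take $\delta=0$ for the octet and $\delta=\Delta$ for the decuplet.

\subsubsection*{Recoil}

The intermediate baryon has charge $Q-q$, and its covariant momentum acts on both factors in Eq.~(\ref{eq:emit}). For any meson operator $O$, the product rule gives
\begin{equation}
\Pi_l\big[\psi(\bm X)\langle\bm y|O|\bm X\rangle\big]
=(\Pi_l\psi)(\bm X)\,\langle\bm y|O|\bm X\rangle-\psi(\bm X)\,\langle\bm y|Ok_l|\bm X\rangle .
\label{eq:leib}
\end{equation}
On the right, $\Pi_l$ carries the external charge $Q$. Applying this identity twice, the kinetic insertion becomes $(\Pi^2-2\Pi\cdot k+k^2)/2M$, with the new meson momenta standing to the right of the emission vertex.

The $\Pi^2$ term cancels against the anticommutator in Eq.~(\ref{eq:SW}). The cross term contains three meson momenta and averages to zero. By Eq.~(\ref{eq:comm}), the last term is the recoil energy
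\begin{equation}
\frac{k^2+2r\eta}{2M}.
\label{eq:recE}
\end{equation}
All dependence on the external Landau level has dropped out. For a neutral baryon at rest, Eq.~(\ref{eq:recE}) has a direct meaning. Its transverse part, $[2(n+q\nu)+1]eB/2M$, is the energy of an intermediate baryon in Landau level $n+q\nu$ when the meson is in level $n$.

In the vertex $V'$, the time derivative supplies a factor of $\omega$. Equation~(\ref{eq:leib}) then shows that $V'$ changes $k_j$ into $k_j(1+\omega/2M)-\omega\Pi_j/M$. The last piece again averages to zero. Combining the two effects, each intermediate multiplet contributes its matrix $\cA$ times
\begin{equation}
\frac1{2Mf^2}\sum_rp_r\av{\frac{w_\nu}{2\omega}\left[\frac{k^2+2r\eta}{(\omega+\delta)^2}-\frac{2\omega}{\omega+\delta}\right]}.
\end{equation}
We now use
\begin{equation}
k^2-2\omega(\omega+\delta)=\delta^2-m^2-(\omega+\delta)^2,\qquad
\sum_r2r\eta\,p_rw_\nu=2s_1\eta\,k_\perp^2+2s_2(eB)^2,
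\end{equation}
which gives
\begin{equation}
H_{\rm rec}=\frac1{2Mf^2}\sum_\phi\sum_{R=8,10}\cA_R
\Big[s_2\big((\delta^2-m^2)K_2-K_0+2(eB)^2J_2\big)
+s_1\eta\big((\delta^2-m^2)J_2-J_0+2K_2-2L_2\big)\Big].
\label{eq:rec}
\end{equation}

The redundant vertex mentioned after Eq.~(\ref{eq:Y}) would multiply the decuplet coupling by $1+\zeta\omega$, for some constant $\zeta$. Write $\omega=-\Delta+(\omega+\Delta)$. The first piece shifts $\cC$. The second cancels the energy denominator and leaves a multiple of $\cA_{10}(2K_0-\eta J_0)$, which shifts $b_n$, $b_n'$, and $d_n$ in the tadpoles below. These constants must therefore be taken in the operator basis of Eq.~(\ref{eq:L}).

\subsubsection*{Magnetic Moments and Decuplet Transitions}

Consider next the Zeeman part of $W$. Its diagonal blocks in $VGWGV$ produce rows three and four of Table~\ref{tab:spin}, while the anticommutator produces rows one and two. All have a squared denominator, so that
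\begin{align}
H_{\rm mag}=-\frac{\sigma eB}{2Mf^2}\sum_\phi\Big\{&\cN_1\big[2L_2-K_2-\eta J_2\big]_0-\frac12\{\mu,\cA_8\}\big[K_2+\eta J_2\big]_0\notag\\
&+\frac{\mu_C}9(Q-q)\,\cA_{10}\big[4K_2-2L_2-5\eta J_2\big]_\Delta-\frac16\{\mu,\cA_{10}\}\big[2K_2-\eta J_2\big]_\Delta\Big\}.
\label{eq:mag}
\end{align}

The transition moment enters in two ways. Inside the loop, it converts an intermediate octet baryon to a decuplet baryon. This gives row five, with the denominator
\begin{equation}
\frac1{\omega(\omega+\Delta)}=\frac1\Delta\Big(\frac1\omega-\frac1{\omega+\Delta}\Big).
\end{equation}
Outside the loop, in $WGVGV$, the loop converts the octet baryon to a decuplet baryon, and the transition moment converts it back. This gives rows six and seven, multiplied by $1/\Delta$. Adding the Hermitian conjugates, we find
\begin{align}
H_{\rm mix}=-\frac{\sigma eB}{2Mf^2}\,\frac{2\,\cC\mu_*}{3\Delta}\sum_\phi\Big\{&\cN_2\Big(\big[K_1+L_1+\eta J_1\big]_0-\big[K_1+L_1+\eta J_1\big]_\Delta\Big)\notag\\
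&+\cN_3\big[3L_1-K_1-\eta J_1\big]_0+\frac\cH9\,\cN_4\big[3L_1-K_1+5\eta J_1\big]_\Delta\Big\}.
\label{eq:mix}
\end{align}
The second line vanishes for an isotropic meson cloud, as angular momentum conservation requires. Its $\eta J_1$ terms extend the one-loop transition moment~\cite{BSS} to finite field, at the energy of the octet state. The combination $3L_1-K_1$ is an additional source of mixing, caused by the quadrupole deformation of the cloud. No decuplet width appears, because all denominators are evaluated at the octet energy.

\subsubsection*{Tadpoles}

The contraction of $u_\mu\otimes u_\nu$ is $(4/f^2)\sum_\phi\ell^\dagger\otimes\ell$ times a meson average. That average is $m^2J_0$ for $g^{\mu\nu}$. It is $\av{\omega/2}=-L_0$ for $v^\mu v^\nu$, by an integration by parts in $k_3$. Its antisymmetric spatial part is $-\frac i2qeB\,\epsilon_{ij3}J_0$. For the other terms in Eq.~(\ref{eq:Y}), we use $\{\ell,\chi\}=2m^2\ell$ and $[\ell,\cQ]=q\ell$ in Eq.~(\ref{eq:blocks}). The result is
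\begin{equation}
H_{\rm tad}=\frac1{f^2}\sum_\phi\big(\cT_1\,m^2J_0+\cT_2\,L_0+\cT_3\,\eta J_0\big),
\label{eq:tad}
\end{equation}
where, with $O_n=O_n(\ell^\dagger,\ell)$,
\begin{equation}
\cT_1=4b_0+2a_b(\{\ell^\dagger,\ell\})-4\sum_{n=1}^4b_nO_n,\qquad
\cT_2=4\sum_{n=1}^4b_n'O_n,\qquad
\cT_3=\frac{a_\mu([\ell^\dagger,\ell])}{4M}-2\sum_{n=2}^4d_nO_n .
\end{equation}

\subsubsection*{Behavior of Loop Functions}

The denominators have the Laplace representation $1/[\omega(\omega+\delta)^n]=\int_0^\infty ds\,\rho_n\,e^{-s\omega^2}$, with
\begin{equation}
\rho_0=\frac1{\sqrt{\pi s}},\qquad\rho_1=e^{s\delta^2}\mathrm{Erfc}(\delta\sqrt s),\qquad\rho_2=2s(\rho_0-\delta\rho_1).
\end{equation}
Equation~(\ref{eq:heat}) therefore gives
\begin{equation}
\{J_n,\,L_n\}=\frac1{16\pi^{3/2}}\int_0^\infty\frac{ds}{s^{3/2}}\Big\{1,\,\frac1{2s}\Big\}\,h(eBs)\,e^{-sm^2}\rho_n .
\label{eq:pt}
\end{equation}
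The other functions follow from $k^2=\omega^2-m^2$ and the vanishing of the scaleless average $\av1$:
\begin{equation}
K_0=-L_0-m^2J_0,\qquad K_1=(\delta^2-m^2)J_1-\delta J_0,\qquad K_2=(\delta^2-m^2)J_2-2\delta J_1+J_0 .
\label{eq:K}
\end{equation}
In addition, $L_2=J_0-\delta J_1$.

The subtraction $[\,\cdots]_>$ is made under the integral sign:
\begin{equation}
h(y)\to\begin{cases}h(y)-1+\frac16y^2&\text{in terms with no explicit factor of }eB,\\[2pt]
h(y)-1&\text{in terms with one or two explicit factors of }eB.\end{cases}
\label{eq:sub}
\end{equation}
The most singular integrand, that of $L_0$, behaves as $s^{-3}h$ and occurs only in terms of the first kind. The others are no worse than $s^{-5/2}h$. Every subtracted integral thus converges at $s=0$, and the result does not depend on the regulator. Convergence at large $s$ requires $\delta>-m$, which holds for all physical splittings in Eq.~(\ref{eq:st}). In terms of the functions of Ref.~\cite{DT}, subtraction at zero field gives $16\pi^2J_1\to mF_1$ and $16\pi^2K_1\to-m^3F_2$.

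For $\delta=0$, the integrals can be evaluated. With $z=m^2/2eB$, and with a hat denoting subtraction of the zero-field value,
\begin{align}
\hat J_1&=\frac m{8\pi}\Big[\frac{\zeta(\frac12,z+\frac12)}{2\sqrt z}+1\Big],&
\hat L_1&=-\frac{m^3}{16\pi}\Big[\frac{\zeta(-\frac12,z+\frac12)}{z^{3/2}}+\frac23\Big],\notag\\
\hat J_2&=\frac1{8\pi^2}\big[\ln z-\psi(z+\tfrac12)\big],&
\hat J_0&=\frac{eB}{8\pi^2}\Big[\ln\frac{\Gamma(z+\frac12)}{\sqrt{2\pi}}+z-z\ln z\Big],
\label{eq:closed}
\end{align}
and
\begin{equation}
[L_0]_>=-\frac{(eB)^2}{8\pi^2}\Big[\zeta'(-1,z+\tfrac12)-\Big(\frac{z^2}2-\frac1{24}\Big)\ln z+\frac{z^2}4+\frac1{24}\Big].
\label{eq:L0}
\end{equation}
Here $\zeta(s,a)$ is the Hurwitz function, and the prime denotes $\partial/\partial s$. The first three formulas follow by integrating over $k_3$ and summing the resulting powers of $n+\frac12+z$. The last two follow from $J_2=-2\,\partial J_0/\partial m^2$ and $J_0=-2\,\partial L_0/\partial m^2$, with the constants fixed at $z\to\infty$. They are the familiar one-loop functions of the condensate and the vacuum energy~\cite{Cohen}. The weak-field limits are
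\begin{equation}
\{\hat J_0,\,\hat J_1,\,\hat J_2,\,\hat L_1\}=-(eB)^2\Big\{\frac1{96\pi^2m^2},\,\frac1{192\pi m^3},\,\frac1{48\pi^2m^4},\,\frac1{192\pi m}\Big\}+\cO(B^4).
\label{eq:weak}
\end{equation}

\subsection{Complete Fourth-Order Calculation}

Every term in Eq.~(\ref{eq:list}) has now been evaluated. At zero longitudinal momentum, the octet energies are the eigenvalues of
\begin{equation}
\boxed{\;H=H_{\rm DP}-2\pi\beta B^2+H_{\rm pole}
+\big[H_{\rm st}+H_{\rm rec}+H_{\rm mag}+H_{\rm mix}+H_{\rm tad}\big]_>+\cO(\epsilon^5).\;}
\label{eq:main}
\end{equation}
The terms are given in Eqs.~(\ref{eq:DP}), (\ref{eq:pole}), (\ref{eq:st}), (\ref{eq:rec}), (\ref{eq:mag}), (\ref{eq:mix}), and (\ref{eq:tad}). For longitudinal momentum $p_3$, boost invariance along the field turns an eigenvalue $E$ into $\sqrt{E^2+p_3^2}$. Separate decay constants for pions and kaons may be used, since the difference is of higher order.

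Two properties of Eq.~(\ref{eq:main}) are useful in practice. First, only $H_{\rm DP}$ depends on $\Pi_\perp$. For all levels with $\Pi_\perp^2=\cO(\epsilon^2)$, the Landau spacings of a charged baryon at fixed spin are those of a Dirac--Pauli particle, up to $\cO(\epsilon^5)$. Second, once $\hat M$, $\mu$, and $\beta$ are given, the nonlinear response involves only couplings from the first- and second-order Lagrangians. It does not depend on the polarizability counterterms, whose promotion was one of the scenarios considered in Ref.~\cite{DT}.

\section{Baryon Energies And Three Applications}
\label{s:use}

\subsection{Decuplet Mixing}

The cubic tree-level term is sizable. Take $\mu_U=6.05$~\cite{DT}, $\mu_C=2.84$~\cite{Geng}, and $\Delta=293$~MeV. At $eB=3m_\pi^2$, Eq.~(\ref{eq:pole}) gives about $+8\sigma$~MeV for the proton and $-8\sigma$~MeV for the neutron.%
\footnote{Reference~\cite{DT} defines the decuplet moment as the coefficient of $-(e/M)\bm J\cdot\bm B$, which is $\mu_CQ/3$ in our notation. Conventional values such as $\mu_{\Delta^+}=2.84$ refer to spin projection $\frac32$, and must be divided by three before use in that convention. Otherwise the cubic term of the proton nearly cancels.}
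It can therefore be useful to resum the tree-level mixing, as proposed in Ref.~\cite{DT}. This is compatible with fourth-order accuracy if one diagonalizes
\begin{equation}
\begin{pmatrix}
H-H_{\rm pole}+\frac12\{\alpha,\hat\Delta^{-1}\}\big(\frac{\mu_UeB}{2M}\big)^2&-\frac{\mu_UeB}{2M}\gamma_Q^\dagger\\[6pt]
-\frac{\mu_UeB}{2M}\gamma_Q&\hat M_T+\frac{\Pi_\perp^2}{2\hat M_T}-\frac{\sigma\mu_CQ\,eB}{6M}
\end{pmatrix}.
\end{equation}
Here $\hat M_T$ is the decuplet mass matrix, and $\hat\Delta$ is the diagonal matrix of splittings between each octet state and its decuplet partner. Eliminating the lower block with Eq.~(\ref{eq:SW}) cancels the added quadratic term and restores $H_{\rm pole}$. The lower eigenvalues thus agree with Eq.~(\ref{eq:main}) up to $\cO(\epsilon^5)$. The upper eigenvalues are not fourth-order decuplet energies.

\subsection{Nucleon Energies}

Let $\tau=+1$ for the proton and $\tau=-1$ for the neutron. Define $\mu_s=\mu_p+\mu_n$, $\kappa_v=\mu_p-\mu_n-1$, and $g_A=D+F$. Consider the spin-averaged proton-neutron difference. The pion loops in $H_{\rm st}$, $H_{\rm rec}$, and $H_{\rm tad}$ cancel from it by isospin. Those in $H_{\rm mix}$ cancel because $\sum_{\pi^\pm}q\,\cN_{2,3,4}$ is the same for both nucleons, and $H_{\rm pole}$ is odd in $\sigma$. Only $H_{\rm mag}$ remains, and the pion contribution beyond the polarizability is
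\begin{equation}
\big[\overline E_p-\overline E_n\big]^\pi_>=\frac{(eB)^2}{Mf^2}
\Big\{g_A^2\mu_s\,[\hat J_2]_0+\cC^2\Big(\frac{\mu_s}9-\frac{5\mu_C}{27}\Big)[\hat J_2]_\Delta\Big\}.
\label{eq:isov}
\end{equation}
This quantity vanishes at third order. At fourth order it is independent of $\mu_U$, $\cH$, and all two-meson couplings. It has the expected large-$N_c$ cancellation: the two terms sum to zero for $\Delta\to0$, $\cC=\frac32g_A$, and $\mu_C=3\mu_s$.

The two-flavor theory without the delta is obtained by dropping the decuplet and the kaons. Its standard couplings~\cite{BKMS,KM} correspond to $b_0=c_1$, $b_2=c_3$, $b_2'=c_2-g_A^2/8M$, and $d_2=c_4+1/4M$, with the other $b$ and $d$ coefficients set to zero. The terms proportional to $g_A^2L_0$ cancel between $H_{\rm rec}$ and $H_{\rm tad}$. We obtain
\begin{equation}
E=H_{\rm DP}-2\pi\beta B^2+\big[E^{(3)}+E^{(4)}\big]_>,\qquad
E^{(3)}=\frac{g_A^2}{f^2}\,(m^2-\tau\sigma eB)\,J_1,
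\label{eq:nuc}
\end{equation}
with
\begin{align}
E^{(4)}={}&\frac4{f^2}\big[(2c_1-c_3)\,m^2J_0+c_2L_0\big]
+\frac{g_A^2}{2Mf^2}\big[m^4+(2+\tau\mu_s)(eB)^2\big]J_2\notag\\
&-\frac{\sigma eB}{2Mf^2}\Big\{\tau\big[4Mc_4-(1+g_A^2)\kappa_v\big]J_0+g_A^2(3\tau+\mu_s)\,m^2J_2\Big\}.
\label{eq:E4}
\end{align}
Here $m=m_\pi$, and all functions are the closed forms of Eqs.~(\ref{eq:closed})--(\ref{eq:weak}).

Table~\ref{tab:num} indicates the size of these terms. At $eB=3m_\pi^2$, the fourth order increases the nonlinear Zeeman shift of the proton by about $20\%$. It cancels about $80\%$ of the proton's spin-averaged remainder, while changing that of the neutron very little. These numbers compare two orders of the pion-nucleon theory. They omit the explicit decuplet, whose pole term is numerically larger.

\begin{table}
\caption{The remainder in Eq.~(\ref{eq:nuc}), in MeV, evaluated from the closed forms at $z=\frac12$ and $z=\frac16$. We use $m=139.6$~MeV, $f=130$~MeV, $M=939$~MeV, $g_A=1.27$, $\mu_s=0.880$, and $\kappa_v=3.706$. The couplings $(c_1,c_2,c_3,c_4)=(-0.74,1.81,-3.61,2.17)$~GeV$^{-1}$ are the next-to-leading-order values of Ref.~\cite{Hoferichter}.}
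\label{tab:num}
\def\arraystretch{1.4}
\begin{tabular}{|c||c|c|c|}
\hline
$eB/m_\pi^2$&$[E^{(3)}]_>$&$[E^{(4)}]_>$, proton&$[E^{(4)}]_>$, neutron\\\hline
$1$&$0.09+0.34\,\tau\sigma$&$-0.04+0.09\,\sigma$&$0.01-0.04\,\sigma$\\
$3$&$2.2+5.1\,\tau\sigma$&$-1.7+1.0\,\sigma$&$0.1-0.4\,\sigma$\\\hline
\end{tabular}
\end{table}

\subsection{Chiral Limit}

The polarizability diverges as $m\to0$, but the energy at fixed $B$ does not. To take the limit, we restore the Taylor terms to the loops in Eq.~(\ref{eq:nuc}). The remaining local coefficients are then finite. From Eqs.~(\ref{eq:closed}) and (\ref{eq:L0}), the functions approach
\begin{equation}
J_1\to\frac{(1-2^{-1/2})\zeta(\frac12)}{8\pi}\sqrt{eB},\qquad
J_0\to-\frac{eB\ln2}{16\pi^2},\qquad
J_2\to-\frac1{8\pi^2}\ln\frac{eB}{\lambda^2},\qquad
L_0\to\frac{(eB)^2}{192\pi^2}\ln\frac{eB}{\lambda^2}.
\end{equation}
Constants accompanying the logarithms are absorbed into a local $B^2$ term. The products $m^2J_0$, $m^2J_1$, and $m^2J_2$ vanish. With all parameters at their chiral-limit values,
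\begin{align}
E=H_{\rm DP}+\frac1{(4\pi f)^2}\Big\{&-2\pi(1-2^{-1/2})\,\zeta(\tfrac12)\,g_A^2\,\tau\sigma\,(eB)^{3/2}
+\frac{\ln2}{2M}\big[4Mc_4-(1+g_A^2)\kappa_v\big]\tau\sigma\,(eB)^2\notag\\
&+\Big[\frac{c_2}3-(2+\tau\mu_s)\frac{g_A^2}M\Big](eB)^2\ln\frac{eB}{\Lambda_\tau^2}\Big\},
\end{align}
where the scale $\Lambda_\tau$ encodes the local polarizability operator. The first term is the third-order result~\cite{Tib08,DT}. The second is a correction to the Zeeman splitting of the form $B|B|$, whose coefficient involves no counterterm. The third is the leading spin-averaged shift beyond the Landau energy.

\section{Summary}
\label{s:sum}

We have determined the energies of all octet baryons in a uniform magnetic field through $\cO(\epsilon^4)$, with explicit decuplet fields and without expanding in $eB/m_\phi^2$ or $eB/\Delta^2$. The result, Eq.~(\ref{eq:main}), adds recoil, intermediate magnetic moments, transition loops, and tadpoles to the third-order energies of Ref.~\cite{DT}. It holds for every low-lying Landau level, and the nonlinear part is the same in each. The fourth order also provides the leading pion contribution to the spin-averaged proton-neutron difference, and the $B^2\ln B$ behavior of the pion-nucleon theory in the chiral limit.

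We have not compared with lattice data or made numerical predictions for hyperons, several of whose two-meson couplings are poorly known. A precise comparison would also require finite-volume corrections~\cite{Tib14}, and the large transition moment may make some fifth-order terms important. The combination in Eq.~(\ref{eq:isov}) is a natural first test, because neither the transition moment nor the two-meson couplings enter its pion contribution.

\appendix

\section{Masses, Magnetic Moments, and Polarizabilities}
\label{s:A}

The Taylor terms removed from Eq.~(\ref{eq:nuc}) must reproduce the weak-field results of two-flavor $\chi$PT, which were obtained from ordinary Feynman diagrams. Put $F_\pi=f/\sqrt2$ and $l=\ln(m/\lambda)$. In the subtraction scheme of Ref.~\cite{BKMS},
\begin{align}
J_0&=\frac{m^2l}{8\pi^2}+\hat J_0,\qquad J_1=-\frac m{8\pi}+\hat J_1,\qquad J_2=-\frac{2l+1}{8\pi^2}+\hat J_2,\notag\\
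L_0&=-\frac{m^4}{32\pi^2}\Big(l-\frac14\Big)+\frac{(eB)^2}{192\pi^2}(2l+1)+\cO(B^4).
\end{align}

At zero field, the neutral pion multiplies the charged-pion result by $\frac32$. The fourth-order logarithm in the mass is then
\begin{equation}
\delta M=-\frac{3m^4l}{32\pi^2F_\pi^2}\Big(\frac{g_A^2}M-8c_1+c_2+4c_3\Big),
\end{equation}
in agreement with Ref.~\cite{BL}.

At linear order in the field, the neutral pion contributes through Eq.~(\ref{eq:mag}) with $q=0$ and $\cA_8=g_A^2/2$. This adds $g_A^2\mu\,m^2J_2/f^2$ to the moment. Together with Eq.~(\ref{eq:E4}), the logarithms are
\begin{equation}
\delta\kappa_v=-\frac{m^2l}{8\pi^2F_\pi^2}\big[(7+2\kappa_v)g_A^2+\kappa_v-4Mc_4\big],\qquad
\delta\mu_s=-\frac{3g_A^2\mu_s\,m^2l}{8\pi^2F_\pi^2}.
\end{equation}
They agree with the leading logarithms in Eqs.~(3.19) and (3.20) of Ref.~\cite{KM}.

At quadratic order, Eq.~(\ref{eq:weak}) gives, with $x=2+\tau\mu_s$,
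\begin{equation}
\beta^{\rm loop}=\frac{e^2}{96\pi^2F_\pi^2}\Big\{\frac{g_A^2}{8m}
+\frac l\pi\Big(\frac{3xg_A^2}M-c_2\Big)
+\frac1{4\pi}\Big[8c_1-2c_2-4c_3+(1+6x)\frac{g_A^2}M\Big]\Big\}.
\end{equation}
This agrees with Eqs.~(15) and (16) of Ref.~\cite{BKMS} for both nucleons, including the finite terms. In the notation of that paper, $x=x_i'$ and $1+6x=y_i'+\frac12$. The comparison is sensitive to the operator ordering in Eq.~(\ref{eq:comm}), which supplies the $2$ in $x$.

\section{Flavor Algebra}
\label{s:B}

The maps in Eq.~(\ref{eq:maps}) act as follows:
\begin{equation*}
\def\arraystretch{1.3}
\begin{array}{c|c|ccc|cc}
N&\text{matrix}&\gamma_QN&\gamma(E_{21})N&\gamma(E_{12})N&a(E_{21})N&a(E_{12})N\\\hline
p&E_{13}&-t_1^2t_2&-t_1t_2^2&t_1^3&g_+n&0\\
n&E_{23}&-t_1t_2^2&-t_2^3&t_1^2t_2&0&g_+p\\
\Sigma^+&E_{12}&t_1^2t_3&t_1t_2t_3&0&-\sqrt2F\Sigma^0+\sqrt{\tfrac23}D\Lambda&0\\
\Sigma^-&E_{21}&0&0&-t_1t_2t_3&0&\sqrt2F\Sigma^0+\sqrt{\tfrac23}D\Lambda\\
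\Xi^0&E_{32}&t_1t_3^2&t_2t_3^2&0&g_-\Xi^-&0\\
\Xi^-&E_{31}&0&0&-t_1t_3^2&0&g_-\Xi^0\\
\sqrt2\,\Sigma^0&E_{11}-E_{22}&-t_1t_2t_3&-t_2^2t_3&-t_1^2t_3&2F\Sigma^-&-2F\Sigma^+\\
\sqrt6\,\Lambda&1-3E_{33}&3t_1t_2t_3&3t_2^2t_3&-3t_1^2t_3&2D\Sigma^-&2D\Sigma^+
\end{array}
\end{equation*}
Each entry of Table~\ref{tab:flav} is an inner product of these vectors. For example, $\cN_4$ for a proton emitting a $\pi^+$ is the inner product of $-t_1^2t_2$ with $t_1\partial_{t_2}(-t_1t_2^2)=-2t_1^2t_2$, which is $\frac23$.

Exchanging the second and third flavors leaves $\cQ$ unchanged and turns $\pi^\pm$ into $K^\pm$. It acts on the octet as $\mathcal R$ and changes the sign of $\gamma$. All six matrices are even in $\gamma$, which proves the rule for kaons. The couplings $g_{RN}$ in Eq.~(\ref{eq:st}) are obtained from the same array and the same exchange.

There are two checks on the new coefficients. First, $SU(3)$ allows only one octet coupling between the octet and decuplet, so the charge-weighted transition loops must be proportional to $\alpha$. Table~\ref{tab:flav} gives
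\begin{equation}
\sum_\phi q\,\cN_3=-2D\,\alpha,\qquad\sum_\phi q\,\cN_4=6\,\alpha .
\end{equation}

Second, set $D=\mu_D=\mu_C=1$, $F=\mu_F=\frac23$, $\cC=\mu_*=2$, and $\cH=3$. Then $X_i(\lambda)$ is the one-body quark operator $\sum\sigma_i\lambda$, and $\mathcal M=X_3(\cQ)$. Since $\{\cQ,\ell\}=\frac13\ell$, we have
\begin{equation}
[\mathcal M,X_{-\nu}(\ell)]=-\tfrac\nu3X_{-\nu}(\ell),\qquad\nu=\pm1 .
\end{equation}
Multiply on the left by $X_{-\nu}(\ell)^\dagger$, project on the octet, and take the Hermitian part. With the weights of Table~\ref{tab:spin}, the cases $r=-1$ and $r=+1$ become
\begin{align}
(Q-q)\cA_{10}+\tfrac83\cN_4-\tfrac12\{\mu,\cA_{10}\}&=\tfrac13\cA_{10},\notag\\
-2\cN_1-\tfrac19(Q-q)\cA_{10}+\tfrac{16}3\cN_2+\tfrac83\cN_3-\tfrac{16}9\cN_4-\tfrac12\{\mu,Z\}&=-\tfrac13Z,
\end{align}
where $Z=2\cA_8+\frac13\cA_{10}$. Every row of Table~\ref{tab:flav} satisfies both identities. This tests the relative signs and normalizations of the terms in Eqs.~(\ref{eq:mag}) and (\ref{eq:mix}).

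\end{document}
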